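\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{que}[teor]{Problem}

\newcommand{\cc}{C_{2\times2}}
\newcommand{\Hur}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\w}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Hurwitz spaces of double transpositions in every degree and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14D05, 14H30, 20F36}
\keywords{Monodromy, Hurwitz spaces, alternating groups, lifting invariant.}

\begin{abstract}
We determine the components of the Hurwitz spaces of coverings of $\PP^1$ with monodromy $A_n$ whose branch cycles are double transpositions, for every $n\ge5$ and every genus. Moschetti and Pirola treated $n=6$. For $n=7$ there are three inner and two absolute components, and for $n\ge8$ the spaces are irreducible. We also prove irreducibility for every mixture of $3$-cycles and double transpositions, and we remove the hypothesis on the monodromy group for $n\ge9$. Finally, we count the components for an arbitrary base curve and arbitrary even branch cycles, as soon as $7n/2$ of them are double transpositions.
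\end{abstract}

\maketitle

\section{Introduction}
The simple coverings of $\PP^1$ of given degree and genus form an irreducible family, by a theorem of Clebsch \cite{C}. When the monodromy is the alternating group $A_n$, there are two mildest kinds of branch cycle: the $3$-cycles and the \emph{double transpositions} $(a\,b)(c\,d)$. Magaard and V\"olklein proved in \cite{MV} that the general curve of genus $g\ge3$ has an $A_n$-covering of either kind exactly when $n\ge2g+1$. For $3$-cycles and $n\ge5$, Fried found all the components in \cite{F}: there is one in genus zero, and there are two in positive genus, separated by the lifting to the double cover of $A_n$.

For double transpositions, Moschetti and Pirola \cite{MP} solved the case $n=6$ with the help of a computer. There the components are separated by the lifting to the Valentiner group, the triple cover of $A_6$. Computer-assisted classifications for arbitrary ramification are given for $A_5$ by James, Magaard and Shpectorov \cite{JMS}, and for $A_6$ in the thesis \cite{J}. For general $n$, the theorem of Conway and Parker (see \cite{FV}, and \cite{KK} for an arbitrary base) and the computations of Bogomolov and Kulikov \cite{BK} give the number of components when each conjugacy class is repeated sufficiently often. These asymptotic results say nothing about low genus.

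In this work we obtain the complete analogue of Fried's theorem for double transpositions. Our main result is Theorem \ref{t:main}, which covers every degree $n\ge5$ and every genus. It is deduced from Theorem \ref{t:mixed}, which says that the spaces where both $3$-cycles and double transpositions occur are always irreducible. The mixed case is the easier one, because a $3$-cycle forces the monodromy to be alternating, so that an induction on the degree only has to preserve transitivity. Theorem \ref{t:all} lists the components of the whole Hurwitz scheme for $n\ge9$, whatever the monodromy. Theorem \ref{t:any} allows any base curve and any additional even branch cycles, under a bound that is linear in $n$ and involves only one class. This answers part of the first open problem of \cite{MP}.

No computer is used in our arguments. The case of double transpositions in $A_6$ is quoted from \cite{MP}, and no other degree depends on it. The idea of minimising the number of branch cycles that move a given sheet goes back to Clebsch. Coalescing branch points is the method of \cite{F} and \cite{MP}, and sheets are added in \cite{MV} by splitting a branch cycle.

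\textbf{The plan of the paper.} Section \ref{s:prel} fixes the notation and states the results. Section \ref{s:iso} contains the main tool. Theorem \ref{t:mixed} is proved in Section \ref{s:mixed} and Theorem \ref{t:main} in Section \ref{s:pure}, except for degree five, which is postponed to Section \ref{s:five}. Theorems \ref{t:all} and \ref{t:any} are proved in Sections \ref{s:all} and \ref{s:any}. Section \ref{s:open} records what remains open.

\section{Preliminaries}\label{s:prel}
We work over $\mathbb C$. Permutations act on the right on $\Omega=\{1,\dots,n\}$. We write $x^y=y^{-1}xy$, and $S(x)$ for the support of $x$. Let $C_3$ and $\cc$ be the sets of $3$-cycles and of double transpositions, and put $E=C_3\cup\cc$. A tuple $\w$ has a product $\pi(\w)$ and generates a group $\gen\w$. We say that $\w$ fixes a point, or is transitive, if $\gen\w$ does so. The \textbf{Hurwitz move} $\sigma_i$ replaces the entries $(x,y)$ in positions $i,i+1$ by $(y,x^y)$. These moves generate an equivalence relation $\sim$.

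For a list $C$ of conjugacy classes of $A_n$, the \textbf{Nielsen class} consists of the tuples of product one that generate $A_n$ and whose entries lie, in some order, in the classes of $C$. Its equivalence classes correspond to the components of the inner Hurwitz space $\Hur(A_n,C)^{in}$. Taken up to conjugation by $S_n$, they correspond to the components of the absolute space $\Hur(A_n,C)^{abs}$; see \cite{F,FV}. These spaces are smooth, so their connected components are irreducible. A connected covering with $r$ branch cycles, all in $E$, has genus $r-n+1$. Hence $r\ge n-1$.

For $n=6,7$ the group $A_n$ has a unique perfect central extension $\hat A_n$ with kernel $Z$ of order three. A double transposition $x$ has a unique lift $\hat x$ of order two. If $x_1\cdots x_k=1$, the \textbf{lifting invariant} $\hat x_1\cdots\hat x_k\in Z$ is preserved by Hurwitz moves.

\begin{teor}\label{t:main}
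Let $n\ge5$ and $k\ge n-1$. The number of components of $\Hur(A_n,\cc^k)$ is as follows.
\[
\begin{array}{c|cc|cc|c|c}
 &\multicolumn{2}{c|}{n=5}&\multicolumn{2}{c|}{n=6}&n=7&n\ge8\\
 &k=4&k\ge5&k=5&k\ge6&\text{all }k&\text{all }k\\ \hline
\text{inner}&0&1&2&3&3&1\\
\text{absolute}&0&1&1&2&2&1
\end{array}
\]
For $n=6,7$ the inner components are distinguished by the lifting invariant.
\end{teor}

The case $n=6$ of this statement is the main result of \cite{MP}.

\begin{teor}\label{t:mixed}
Let $n\ge5$, $j,k\ge1$ and $j+k\ge n-1$. The inner and the absolute spaces $\Hur(A_n,C_3^j\cc^k)$ are nonempty and irreducible.
\end{teor}

\begin{teor}\label{t:all}
Let $n\ge9$ and $g\ge0$. Consider the Hurwitz scheme of all connected coverings $X\to\PP^1$ of degree $n$ and genus $g$ whose branch cycles are double transpositions. It is irreducible if $n$ is odd, and it has $\lfloor(g+5)/2\rfloor$ components if $n$ is even. One component has monodromy $A_n$. On the others $X$ is a double cover of an intermediate curve of genus $g'$, and there is one of these for each integer $0\le g'\le(g+1)/2$.
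\end{teor}

\begin{teor}\label{t:any}
Let $Y$ be a smooth connected projective curve and $n\ge5$. Let $C$ be a list of nontrivial conjugacy classes of $A_n$ in which $\cc$ occurs at least $7n/2$ times. The inner Hurwitz space of $A_n$-coverings of $Y$ of type $C$ has exactly three components if $n\in\{6,7\}$ and no class of $C$ consists of elements of order three. Otherwise it has exactly one.
\end{teor}

We shall use four standard facts, the first one without mention.
\begin{itemize}
\item[(H1)] Any chosen entries can be moved, unchanged and in order, to the front or to the back of a tuple.
\item[(H2)] $(\uu,\vv)\sim(\vv,\uu^{\pi(\vv)})$, and the full twist gives $\w\sim\w^{\pi(\w)}$.
\item[(H3)] A \textbf{block} is a string of consecutive entries with product one, possibly the whole tuple. A block of $\w$ can be moved anywhere, and conjugated by any element of $\gen\w$, without changing the other entries \cite[Lemma 2.6]{F}.
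\item[(H4)] A string of consecutive entries can be braided as if it were a single entry, equal to its product. The string is conjugated whenever that entry is.
\end{itemize}

Two elements of $E$ are \textbf{twins} if they have the same support and their product is not $1$. Thus twins are equal $3$-cycles or distinct elements of a Klein group on four points. They commute, and their product has the same support.

\begin{lemma}\label{l:moves}
Let $x$ and $h$ be double transpositions.
\begin{enumerate}
\item If $x=(p\,a)t$, $h=(a\,b)s$ and $S(x)\cap S(h)=\{a\}$, then $(x,h)\sim((p\,a)s,(a\,b)t)$.
\item If $xh$ has odd order and $y,z$ are twins with product $x$, then $(y,z,h)\sim(x,h',h'')$, where $h',h''$ are twins with product $h$.
\item If $xh$ has order five, then $(x,x,h)\sim(x',x',h)$ for every involution $x'\ne h$ of $\gen{x,h}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If two involutions have product of order $d$, then $\sigma_1^d$ fixes the pair. For (1), apply $\sigma_1^3$. For (2), use (H4) and note that $\sigma_1^d$ exchanges the two strands when $d$ is odd. For (3), label the reflections of the dihedral group by $\mathbb Z/5$, with $h=0$. A move translates the pair $(i,j)$ by $j-i$, so a pair of distinct labels can be translated at will. For $i\ne0$ we get $(i,i,0)\sim(i,4i,3i)\sim(2i,0,3i)\sim(2i,2i,0)$, and $2$ generates $(\mathbb Z/5)^*$.
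\end{proof}

\begin{lemma}\label{l:walk}
If the orbit of a point $q$ under $\gen{t,\vv}$ meets $S(t)$, then $(t,\vv)\sim(t',\vv')$ with $q\in S(t')$, by a braid that returns the first strand to the first position.
\end{lemma}
\begin{proof}
Draw an arrow from $u$ to $uh$ for each point $u$ and each entry $h$ of $\vv$. The directed distance from $S(t)$ to $q$ is finite. It does not change if some entries are conjugated by $t^{\pm1}$, so $t$ can be moved through the tuple without altering it. If it is positive, let $h$ give the first arrow of a shortest path. Put $t$ just before $h$ and replace $(t,h)$ by $(h,t^h)$. This lowers the distance.
\end{proof}

\begin{lemma}\label{l:jordan}
A transitive group generated by elements of $E$ is primitive or preserves a partition into pairs. If it contains a $3$-cycle, it is $A_n$.
\end{lemma}
\begin{proof}
Some generator moves a part of any nontrivial invariant partition, so the parts have two points. A $3$-cycle preserves no partition into pairs, and a primitive group with a $3$-cycle contains $A_n$ by Jordan's theorem.
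\end{proof}

\begin{lemma}\label{l:cover}
Let $n\in\{6,7\}$. The lifts of $(1\,2\,3)$ and $(4\,5\,6)$ to $\hat A_n$ do not commute. Every element of order three of $A_n$ commutes with an element whose lifts do not commute with its own. Odd permutations act on $Z$ by inversion.
\end{lemma}
\begin{proof}
By transfer, an abelian Sylow subgroup meets the centre of a perfect group trivially. So the preimage of $\gen{(1\,2\,3),(4\,5\,6)}$ is a nonabelian group of order $27$, with centre $Z$. This gives the first two claims. Conjugation by $(4\,5)$ fixes one of the two generators and inverts the other, so it inverts the commutator of their lifts.
\end{proof}

\section{Isolating a point}\label{s:iso}
In this section all tuples have entries in $E$, and $p$ is a point of $\Omega$. An element $x\in E$ that moves $p$ can be written uniquely as $x=(p\,a)t$, where $a=px^{-1}$ and $t$ is a transposition fixing $p$. It is a $3$-cycle exactly when $t$ moves $a$. Suppose that $h$ fixes $p$. Applying (H2) twice gives
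\begin{align}
(x,h)&\sim(x^h,h')&&\text{if $h$ fixes $a$},\label{e:slide}\\
(\uu,h)&\sim(\uu^h,h')&&\text{if $\pi(\uu)$ fixes $p$},\label{e:slide2}
\end{align}
where in both cases $h'$ fixes $p$.

\begin{lemma}\label{l:pair}
Suppose that $x$, $y$ and $xy$ move $p$, and that $x,y$ are not twins. Then $(x,y)$ is equivalent to a pair in which one entry fixes $p$.
\end{lemma}
\begin{proof}
By (H2) it suffices to find a fixed point of $x$ or of $y$ on the cycle of $xy$ through $p$. Put $a=px$ and $b=py^{-1}$, so that $a\ne b$. If $y$ fixes $a$, take $a$. If $x$ fixes $b$, take $b$. Otherwise $x$ is $(p\,a\,b)$ or $(p\,a)(b\,c)$, and $y$ is $(p\,a\,b)$ or $(p\,b)(a\,d)$. If $y=(p\,b)(a\,d)$, take $d=pxy$; it is fixed by $x$ because $x,y$ are not twins. If $y=(p\,a\,b)$, then $x=(p\,a)(b\,c)$ and we take $c$.
\end{proof}

Let $x=(p\,a)t$ and let $\vv$ fix $p$. Whenever $(x,\vv)\sim(x',\vv')$ with $\vv'$ fixing $p$, comparing the products gives $px'^{-1}=a$. We call $(x,\vv)$ \textbf{rigid} if we always have $x'=x$.

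\begin{lemma}\label{l:rigid}
In this situation the following hold.
\begin{enumerate}
\item Let $h$ be an entry of $\vv$ that moves $a$, does not stabilise $S(x)$, and has a different cycle type from $x$. Then $(x,h)\sim(x',h')$, where $h'$ fixes $p$ and the two cycle types are exchanged.
\item If $(x,\vv)$ is rigid, every entry of $\vv$ that does not stabilise $S(x)$ moves $a$ and has the cycle type of $x$.
\item If $(x,\vv)$ is rigid and $x$ is a $3$-cycle, the orbit of $p$ has at most four points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write each of $x$ and $h$ as a product of two transpositions. The four transpositions are the edges of a forest, so the cycles of $xh$ are the orbits of $\gen{x,h}$. The cycle through $p$ therefore contains a fixed point of $x$, and so one of $x^h=x^{xh}$. Conjugate the pair $(h,x^h)$ by a suitable power of its product $xh$.

(2) This follows from (1) and \eqref{e:slide}.

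(3) Let $x=(p\,b\,a)$. Suppose $h=(a\,d\,e)$ is an entry with $d,e\ne b$. Conjugating $(x,h)$ by $(xh)^{-1}$, which sends $b$ to $p$, changes $x$ and leaves the second entry fixing $p$. This contradicts rigidity. By (2), every entry of a tuple equivalent to $\vv$ therefore stabilises $\{a,b\}$ or is a $3$-cycle moving both $a$ and $b$.

If all entries stabilise $\{a,b\}$, we are done. Otherwise assume that the first entry $h$ of $\vv$ has support $T=\{a,b,c\}$, and let $g$ be another entry. Then $hgh^{-1}$ occurs in a tuple equivalent to $\vv$. So, for each of the two pairs $\{a,b\}$ and $\{a,b\}h$ in $T$, the element $g$ stabilises the pair or is a $3$-cycle moving both its points. Hence $g$ stabilises $T$, and the orbit of $p$ is $T\cup\{p\}$.
\end{proof}

\begin{prop}\label{p:iso}
Suppose that the orbit $O$ of $p$ under $\gen\w$ has at least three points. Then $\w\sim(x_1,\dots,x_m,\vv)$, where the $x_i$ move $p$, the tuple $\vv$ fixes $p$, and one of the following holds.
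\begin{itemize}
\item[(A)] $m=1$.
\item[(B)] $m=2$ and $x_1x_2$ fixes $p$.
\item[(C)] All the $x_i$ have the same support, and two of them are twins.
\end{itemize}
If $|O|\ge5$, then in case \textup{(C)} we have $m=2$, the product $x_1x_2=(p\,a)s$ is a double transposition, and $\vv$ fixes $a$. Moreover, if $(s,\vv)\sim(s',\vv')$ with $s'$ a transposition, then $s'^{\,h}$ is equal to $s'$ or disjoint from it, for each entry $h$ of $\vv'$.
\end{prop}

So for $|O|\ge5$ we are in case (B) exactly when $\pi(\w)$ fixes $p$, and case (C) requires $p$ to lie in a $2$-cycle of $\pi(\w)$.

\begin{proof}
Let $m$ be the least number of entries moving $p$ in a tuple equivalent to $\w$. Moving the other entries to the back gives a tuple $(x_1,\dots,x_m,\vv)$; call such tuples minimal. By Lemma \ref{l:pair}, in every minimal tuple
\begin{equation}\label{e:min}
\text{for $i<l$, either $x_ix_l$ fixes $p$ or $x_i,x_l$ are twins.}
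\end{equation}

\textbf{Part 1.} Suppose that no minimal tuple has twins among the $x_i$. If $m\le2$, we are in case (A) or (B). Let $m\ge3$. By \eqref{e:min}, $px_2=px_3^{-1}=px_1=px_2^{-1}$, so $x_2$ is a double transposition. Moves permute the cycle types arbitrarily, so all the $x_i$ are double transpositions, and they contain a common cycle $(p\,a)$. As $|O|\ge3$, we may assume that the first entry $h$ of $\vv$ moves $a$. Conjugate $(x_{m-1},x_m)$ by $h$, using \eqref{e:slide2}. Then $x_1x_{m-1}^h$ moves $p$, a contradiction.

\textbf{Part 2.} Now take a minimal tuple in which $x_1,x_2$ are twins, with support $S$. Suppose that some $x_i$, say $x=x_3$, has a different support. Then $x_1x$ and $x_2x$ both fix $p$. This forces $x_1=x_2=\delta=(p\,a\,b)$ and $ax=p$. Since $(\delta,\delta,x)\sim(\delta,\delta x\delta^{-1},\delta)$, also $\delta^2x\delta^{-1}$ fixes $p$, that is, $bx=a$. So $x=\delta^{-1}$, a contradiction. We are thus in case (C), and the $x_i$ commute.

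\textbf{Part 3.} Assume in addition that $|O|\ge5$. If $x_i$ has a twin $x_l$, then $(x_i,\vv)$ is rigid. Indeed, put $x_i$ last, and suppose it can be changed to $x'$. As $px'^{-1}=px_i^{-1}$, the product $x_lx'$ moves $p$. So $x'$ has support $S$ by \eqref{e:min}, and $x'=x_i$.

By Lemma \ref{l:rigid}(3) the twins are double transpositions, say $y=(p\,b)(a\,c)$ and $z=(p\,c)(a\,b)$, with product $x=(p\,a)(b\,c)$. Some entries of $\vv$ do not stabilise $S$. Let $h$ be any of them. By Lemma \ref{l:rigid}(2) it is a double transposition moving $b$ and $c$. If it also moved $a$, then $xh$ would have order $3$ or $5$, and Lemma \ref{l:moves}(2) would lower $m$. Hence
\begin{equation}\label{e:h}
h=(b\,d)(c\,e),\qquad d,e\notin S.
\end{equation}
Put $h$ first in $\vv$. As $h$ fixes $a$, the tuple $(x,\vv)$ is not rigid, so $x$ is not among the $x_i$. If $m\ge3$, then $y$, say, occurs twice. Conjugating the block $(y,y)$ by $h$ gives entries $z$ and $y^h=(p\,d)(a\,e)$ that violate \eqref{e:min}. So $m=2$.

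By \eqref{e:slide} and (H4) we may replace $(y,z,h)$ by $(y^h,z^h,h')$. The result is a minimal tuple whose twins have product $(p\,a)(d\,e)$. Apply \eqref{e:h} to both minimal tuples. Each remaining entry either fixes $a$, or stabilises both $S$ and $Sh$. Since $S\cap Sh=\{p,a\}$, it fixes $a$ in either case.

Thus $\vv$ fixes $p$ and $a$. By (H4), every $(s',\vv')\sim(s,\vv)$ comes from a minimal tuple whose twins have product $(p\,a)s'$. The last claim is \eqref{e:h} for that tuple.
\end{proof}

\section{The space $\Hur(A_n,C_3^j\cc^k)$}\label{s:mixed}
A \textbf{marked system} of type $(j,k)$ is a transitive tuple $(\gamma,\w)$ of product one, made of $j$ $3$-cycles and $k$ double transpositions, whose first entry $\gamma$ is a $3$-cycle. It generates $A_n$, by Lemma \ref{l:jordan}. We write $\approx$ for the equivalence generated by Hurwitz moves on $\w$ and by conjugation of the whole tuple by $A_n$. It implies $\sim$, by (H3).

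Conversely, a braid that returns the first strand to the first position preserves the $\approx$-class. Indeed, these braids are generated by $\sigma_1^2,\sigma_2,\sigma_3,\dots$, and $\sigma_1^2$ sends $(\gamma,x,\vv)$ to a conjugate of $(\gamma,x,\vv^{\pi(\vv)})$. Theorem \ref{t:mixed} follows from the next statement.

\begin{prop}\label{p:marked}
For $n\ge5$, $j,k\ge1$ and $j+k\ge n-1$, the marked systems of type $(j,k)$ form exactly one $\approx$-class.
\end{prop}

Put $\Omega'=\Omega\smallsetminus\{p\}$, and let $\uu=(\delta,\vv)$ be a marked system on $\Omega'$. In the alternating group of $S(\delta)\cup\{p\}$, write $\delta=\gamma x$ with $\gamma$ a $3$-cycle moving $p$. There are three ways to do this with $x\in\cc$ and three with $x\in C_3$, and each triple is permuted transitively by $\delta$. Denote the marked system $(\gamma,x,\vv)$ by $I_2(\uu)$ in the first case and by $I_3(\uu)$ in the second. Since $\vv\sim\vv^\delta$, its class depends only on the class of $\uu$.

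Now let $(\gamma,\w)$ be any marked system with $n\ge5$, and write $\gamma=(p\,a\,b)=(a\,b)(p\,a)$. Proposition \ref{p:iso} gives
\begin{equation}\label{e:start}
\w\sim(x,\vv),\qquad x=(p\,a)t,\qquad \vv\text{ fixes }p,\qquad \pi(\vv)=t\,(a\,b).
\end{equation}
If $t\ne(a\,b)$, then $\pi(\vv)$ has the same orbits as $\gen{t,(a\,b)}$, so $\vv$ is transitive on $\Omega'$. For $c\notin S(\gamma)$, the system is of the form $I_3(\uu)$ if $t=(a\,c)$, and of the form $I_2(\uu)$ if $t=(b\,c)$.

\begin{lemma}\label{l:red}
A marked system with $n\ge5$ and $k=0$ is $\approx$-equivalent to some $I_3(\uu)$. A marked system with $n\ge6$ and $k\ge1$ is $\approx$-equivalent to some $I_2(\uu)$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:rigid}(3) we may assume that $t\ne(a\,b)$ in \eqref{e:start}. This proves the first claim. Let $n\ge6$ and $k\ge1$.

Suppose that $t=(a\,c)$. By Lemma \ref{l:walk} we may assume that a double transposition $h$ of $\vv$ moves $a$. If $h$ contains the cycle $(a\,c)$, conjugate $\vv$ by a power of $\pi(\vv)$ so that it contains $(a\,b)$ instead. Then Lemma \ref{l:rigid}(1) turns $x$ into a double transposition.

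So we may assume that $t$ fixes $a$, and we must make it move $b$ while it still fixes $a$. Suppose that it fixes $b$. Apply Proposition \ref{p:iso} to $\vv$ and the point $a$, whose orbit has $n-1\ge5$ points. We are in case (A) or (C).

\textbf{Case (A).} Here $\vv\sim((a\,b)s,\vv')$, where $s$ and $\vv'$ fix $p$ and $a$, and $s\,\pi(\vv')=t$. So $\gen{t,\vv'}=\gen{s,\vv'}$ is transitive on $\Omega\smallsetminus\{p,a\}$. Move $\vv'$ next to $x$. As $(p\,a)$ commutes with $t$ and $\vv'$, moves on $(t,\vv')$ can be performed on $(x,\vv')$. Lemma \ref{l:walk} then makes $t$ move $b$.

\textbf{Case (C).} Here $\vv\sim(y,z,\vv')$, where $y,z$ are twins with product $(a\,b)s$, the tuple $\vv'$ fixes $p,a,b$, and $s\,\pi(\vv')=t$. If $s=(c\,d)$ is disjoint from $t$, we may take $y=(a\,c)(b\,d)$. Then Lemma \ref{l:moves}(1) replaces $x$ by $(p\,a)(b\,d)$, and we are done. So assume that $s'$ meets $t$ whenever $(s',\vv'')\sim(s,\vv')$ with $s'$ a transposition.

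Since $n\ge6$, we may assume that the first entry $h$ of $\vv'$ satisfies $s^h\ne s$. Then $s$ and $s^h$ are disjoint and both meet $t$. Write $s=(c\,d)$, $s^h=(e\,f)$ and $t=(d\,e)$. Let $g$ be another entry of $\vv'$. By Proposition \ref{p:iso} and our assumption, $s^g$ is either $s$, or is disjoint from $s$ and moves $e$. Likewise $(e\,f)^g$ is either $(e\,f)$, or is disjoint from $(e\,f)$ and moves $d$. In the second alternative for $s$, the involution $g$ sends $e$ into $\{c,d\}$, so it must also move $f$, and it exchanges the two pairs. The same holds with the pairs reversed. Hence all of $\vv'$ preserves $\{\{c,d\},\{e,f\}\}$, and so does $t=s\,\pi(\vv')$. This is absurd, since $t=(d\,e)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:marked}]
We use induction on $n$. The case $n=5$ is proved in Section \ref{s:five}. Let $n\ge6$. Systems of type $(j,k)$ exist: apply $I_2$ if $k\ge2$ and $I_3$ if $k=1$. By Lemma \ref{l:red}, each of them is equivalent to $I_2(\uu)$ with $\uu$ of type $(j,k-1)$. After a conjugation the added point is $n$. If $k\ge2$, the class of $\uu$ is unique by induction, and we are done.

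Let $k=1$. By Lemma \ref{l:red} again we may take $\uu=I_3(\uu_0)$. Our system is then $(\gamma,x,h,\vv)$, where $x=(p\,a)t\in\cc$, the elements $\delta=\gamma x$, $h$ and $\delta h$ are $3$-cycles, and $S(h)$ contains exactly two points of $S(\delta)$. Conjugating $(h,\vv)$ by a power of $\delta$, we may assume that $h$ moves $a$. Lemma \ref{l:rigid}(1) replaces $(x,h)$ by $(x',h')$, with $x'\in C_3$ and with $h'\in\cc$ fixing $p$. We have $x'\ne\gamma^{-1}$, because $\gamma x'h'$ is a $3$-cycle. So the system is equivalent to $I_3(\uu')$ with $\uu'$ of type $(j-1,1)$, and the class of $\uu'$ is unique by induction.
\end{proof}

\section{The space $\Hur(A_n,\cc^k)$}\label{s:pure}
In this section all entries are double transpositions. By Proposition \ref{p:iso}, every element $\w$ of the Nielsen class is equivalent to a tuple
\begin{equation}\label{e:form}
((p\,a)t_1,\,(p\,a)t_2,\,\vv),\qquad \vv\text{ fixing }p.
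\end{equation}
Call such a tuple \textbf{standard} if $t_1t_2$ is a $3$-cycle. In that case $(t_1t_2,\vv)$ is a marked system on $\Omega'=\Omega\smallsetminus\{p\}$. We shall show that a standard tuple can always be reached when $n\ge7$. The first two lemmas deal with the groups that stand in the way.

\begin{lemma}\label{l:even}
Let $n\ge5$, and let $K\subset\cc$ be closed under conjugation by $H=\gen K$. If $x\in\cc$ and $|S(x)\cap S(h)|$ is even for all $h\in K$, then $\gen{x,H}\ne A_n$.
\end{lemma}
\begin{proof}
Identify subsets of $\Omega$ with vectors of $\mathbb F_2^n$. If $h\in\cc$ and $U$ is orthogonal to $S(h)$, then $Uh$ is $U$ or $U+S(h)$. The $H$-translates of $S(x)$ are orthogonal to all the $S(h)$ with $h\in K$. So they are congruent modulo the span of these vectors, and hence orthogonal to each other. Their span is therefore totally isotropic and invariant under $H$ and $x$. If it were invariant under $A_n$, it would contain two $4$-sets with three common points.
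\end{proof}

\begin{lemma}\label{l:leaf}
Let $\vv$ have product one. Suppose that it preserves a partition of its points into at least three pairs $\{u,u'\}$, and permutes the pairs transitively. For any point $e$ we have $\vv\sim(y,y,\vv')$, where $y=(e\,d)(e'\,d')$ exchanges two pairs and $\vv'$ fixes $e$ and $e'$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{p:iso} at $e$. Twins act transitively on the union of two pairs, so in case (C) the orbit would have at least six points. As $\pi(\vv)=1$, we are therefore in case (B). The first two entries contain a common cycle $(e\,d)$, and the others fix $e$, hence $e'$. By transitivity $d\ne e'$, so both entries equal $(e\,d)(e'\,d')$.
\end{proof}

\begin{lemma}\label{l:equal}
Let $n\ge7$, and let $\w=(x,x,\vv)$ belong to the Nielsen class, where $x=(p\,a)(b\,c)$ and $\vv$ fixes $p$. Then $\w$ is equivalent to a standard tuple.
\end{lemma}
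\begin{proof}
Suppose not. Let $H=\gen\vv$, and let $K$ be the set of $H$-conjugates of the entries of $\vv$. By (H3) any element of $K$ can be made the first entry of $\vv$. So \eqref{e:slide} shows that
\begin{equation}\label{e:stuck}
\text{an element of $K$ that fixes $a$ fixes both or neither of $b,c$.}
\end{equation}
This, and everything proved below about $x$, also holds for the $H$-conjugates of $x$.

\textbf{Part 1.} \emph{No $h\in K$ is such that $xh$ has order five.} Otherwise we may write $h=(a\,b)(c\,d)$. By Lemma \ref{l:moves}(3), the analogue of \eqref{e:stuck} holds for each of
\[
(p\,a)(b\,c),\quad(p\,b)(a\,d),\quad(p\,c)(b\,d),\quad(p\,d)(a\,c).
\]
These four conditions imply that an element of $K$ fixing two points of $Q=\{a,b,c,d\}$ fixes all four. So the support of an element of $K$ meets each $H$-translate of $Q$ in no point or in at least three.

By transitivity some $g\in K$ does not stabilise $Q$, and then $P=Q\cup S(g)$ has five points. The sets $Q$, $Qg$ and $Qgh$ are three distinct $4$-subsets of $P$. A $4$-set that meets $P$, and meets each of these three in no point or in at least three, lies in $P$. Hence $H$ stabilises $P$, and $P\cup\{p\}$ is invariant under $\gen\w$. This contradicts $n\ge7$.

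\textbf{Part 2.} \emph{Every element of $K$ fixes both or neither of $b,c$.} By Lemma \ref{l:even} there is $g\in K$ with $|S(g)\cap S(x)|$ odd. By \eqref{e:stuck} and Part 1, either $g$ moves $a$ and fixes $b$ and $c$, or $g=(a\,d)(b\,c)$. In both cases $d=ag\notin S(x)$ and $x^g=(p\,d)(b\,c)$.

Suppose that $h\in K$ moves exactly one of $b,c$, say $b$. By \eqref{e:stuck} for $x$ and $x^g$, it moves $a$ and $d$. If $h$ contained $(a\,b)$, then $g$ and $x^h=(p\,b)(a\,c)$ would violate \eqref{e:stuck} or Part 1. For the same reason $h$ does not contain $(d\,b)$. So $h$ contains $(a\,d)$.

This shows that $ah=ag$ for all such $h$ and all such $g$. An element of $K$ that moves $a$ is of one of these two kinds, so it sends $a$ to $d$. Exchanging $x$ and $x^g$, an element of $K$ that moves $d$ sends it to $a$. Then $\{p,a,d\}$ is invariant under $\gen\w$, a contradiction.

\textbf{Part 3.} Put two points of $\Omega'$ in the same class if they are moved by the same elements of $K$. By transitivity $\Omega'=bH\cup cH$, so by Part 2 the group $H$ permutes the classes transitively. They have at least two and at most four points. Some double transposition moves a class, so they have exactly two, and there are at least three classes.

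Choose a class $\{e,e'\}$ disjoint from $S(x)$. Lemma \ref{l:leaf} gives $\w\sim(y,y,x,x,\vv')$, where $y=(e\,d)(e'\,d')$ and $(x,x,\vv')$ fixes $e$ and $e'$. Part 2, applied to this tuple with $e$ in the role of $p$, shows that $(x,x,\vv')$ also fixes $d'$. So $\{e',d'\}$ is invariant, a contradiction.
\end{proof}

\begin{prop}\label{p:standard}
For $n\ge7$, every element of the Nielsen class is equivalent to a standard tuple.
\end{prop}
\begin{proof}
Start from \eqref{e:form} and put $x_i=(p\,a)t_i$. By Lemma \ref{l:equal} it suffices to reach a tuple of this form in which $t_1$ and $t_2$ are not disjoint. Suppose they are disjoint. Then $\vv$ is transitive on $\Omega'$, and its product $t_2t_1$ fixes $a$. Proposition \ref{p:iso} at $a$ brings our tuple to the form
\[
(x_1,\,x_2,\,(a\,b)s_1,\,(a\,b)s_2,\,\vv'),
\]
where the $t_i$, the $s_i$ and $\vv'$ fix $p$ and $a$. Together they act transitively on $\Omega''=\Omega\smallsetminus\{p,a\}$.

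\textbf{Part 1.} Suppose that $s_1\ne s_2$. The group $\gen{t_2,s_1s_2,\vv'}$ contains $t_1$, and $s_1s_2$ has the same orbits as $\gen{s_1,s_2}$. So this group is transitive on $\Omega''$, and Lemma \ref{l:walk} makes $t_2$ meet $t_1$. By (H4) these moves can be performed on our tuple. The two entries $(a\,b)s_i$ are conjugated by one element that stabilises $\{p,a\}$, so they both fix $p$ or both fix $a$. After possibly exchanging the names of $p$ and $a$, we are done.

\textbf{Part 2.} Suppose that $s_1=s_2=(c\,d)$, and put $y=(a\,b)(c\,d)$. The tuple splits into the blocks $(y,y)$ and $\bb=(x_1,x_2,\vv')$. Let $L=\gen{t_1,t_2,\vv'}=\gen{t_2,\vv'}$. If the supports of $t_1$ and $t_2$ lie in one orbit of $L$, use Lemma \ref{l:walk}. Otherwise $L$ has exactly two orbits $O_1\supset S(t_1)$ and $O_2\supset S(t_2)$ on $\Omega''$. As $x_1$ and $x_2$ commute, we may assume that $b,c\in O_1$ and $d\in O_2$.

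By (H3) we can conjugate $\bb$ by any element of $L$. If this makes some $t_i$ disjoint from $y$, then Lemma \ref{l:moves}(1), applied to $(x_i,y)$, leads back to Part 1. So assume that every $L$-conjugate of $t_2$ moves $d$, and that every $L$-conjugate of $t_1$ moves $b$ or $c$. The conjugates of $t_i$ are the edges of a regular graph on $O_i$ whose connected components are complete. Counting edges gives $|O_2|=2$ and $|O_1|\le4$. It also shows that, if $|O_1|=4$, the graph consists of two disjoint edges $\{b,b'\}$ and $\{c,c'\}$.

In the latter case $\bb$ preserves the partition into the pairs $\{p,a\}$, $\{b,b'\}$, $\{c,c'\}$, $O_2$. The support of a double transposition of $\gen\bb$ is a union of two pairs, so it meets $S(y)$ in two points. This contradicts Lemma \ref{l:even}.

Since $n\ge7$, we are left with $O_1=\{b,c,e\}$. Conjugate $\bb$ so that $t_1=(b\,c)$. Then $x_1$, $x_2$, $y$ and $\pi(\vv')$ fix $e$. Each entry of $\vv'$ is the product of $t_2$ and a transposition of $O_1$, and $\vv'$ is transitive on $O_1$. So Proposition \ref{p:iso}, applied to $\vv'$ at $e$, gives case (B) with two equal entries. These are the only entries of the whole tuple that move $e$, and Lemma \ref{l:equal} applies.
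\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $n\ge7$]
Put $p=n$ and $\gamma=(1\,2\,3)$. By Proposition \ref{p:marked} there is a marked system $(\gamma,\vv)$ of type $(1,k-2)$ on $\Omega'$, and it is unique up to $\approx$. For $4\le a\le n-1$ put
\[
J_a=((p\,a)(1\,2),\,(p\,a)(1\,3),\,\vv).
\]
These tuples belong to the Nielsen class, by Lemma \ref{l:jordan}. The three factorisations of $\gamma$ into two transpositions are equivalent. So, by Proposition \ref{p:standard} and (H3), every element of the Nielsen class is equivalent to some $J_a$.

Let $n=7$. The initial pairs of $J_4,J_5,J_6$ are permuted cyclically by $(4\,5\,6)$. By Lemma \ref{l:cover}, the products of their lifts are the three distinct lifts of $\gamma$. So $J_4,J_5,J_6$ have distinct lifting invariants, and there are exactly three inner components. Odd permutations invert the invariant, so there are two absolute ones.

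Let $n\ge8$, and put $e=n-2$ and $f=n-1$. We may choose $\vv=(z,z,\vv_0)$, where $(\gamma,\vv_0)$ is a marked system of type $(1,k-4)$ on $\{1,\dots,n-3\}$, and $z=(c\,e)(d\,f)$ with $c\ne d$ in $\{4,\dots,n-3\}$. By (H3), all choices of $c,d$ give equivalent tuples $\vv$. Write $\vv=(z,\vv_1)$. Since $z$ commutes with $\pi(\vv_1)=z\gamma^{-1}$, we have
\[
\vv\sim(\vv_1^z,z)\sim(z,\vv_1^z)=\vv^z .
\]
Hence $J_a\sim J_a^z\sim J_{az}$ for every such $z$. These elements generate a group that is transitive on $\{4,\dots,n-1\}$, so all the $J_a$ are equivalent.
\end{proof}

\section{Coverings of degree five}\label{s:five}
The group $A_5$ is treated in \cite{JMS}. Our induction needs the marked version, so we give a direct proof. Let $\Omega=\{p,a,b,c,d\}$, and let $V=\{1,h_0,h_1,h_2\}$ be the Klein group fixing $p$, with $h_0=(a\,b)(c\,d)$. A block $(y,y)$ of double transpositions is \textbf{free} if the other entries generate $A_5$. By (H3), the value of $y$ is then irrelevant.

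\begin{proof}[Proof of Proposition \ref{p:marked} for $n=5$]
\textbf{Part 1.} We show that there is at most one class up to conjugation by $S_5$. Start from \eqref{e:start}, so that $\vv$ lies in $A_4$.

Let $j=1$. Then $\vv$ lies in $V$, so $t=(c\,d)$ and $\pi(\vv)=h_0$. Up to order and free blocks, $\vv$ is $(h_1,h_2)$ if $k$ is odd, and $(h_0,h_1,h_1)$ or $(h_0,h_2,h_2)$ if $k$ is even. The last two are exchanged by $(c\,d)$.

For $j\ge2$ we may assume that $x$ is a $3$-cycle. Indeed, otherwise $\vv$ generates $A_4$, so it has a $3$-cycle $h$ and an entry $g$ that do not commute. The pairs equivalent to $(h,g)$ contain $3$-cycles with three different fixed points in $\{a,b,c,d\}$: take $h,g,h^g$ if $g\in C_3$, and the conjugates of $h$ by powers of $hg$ if $g\in V$. One of them fixes a point of $S(t)$, and Lemma \ref{l:rigid}(1) applies to it.

Let $j=2$. Then $\vv$ lies in $V$, so $x=\gamma^{-1}$. Up to order and free blocks, $\vv$ is $(h_0,h_1,h_2)$, $(h_1,h_1)$ or $(h_2,h_2)$, and we conclude as before.

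Let $j\ge3$. Then $\vv$ generates $A_4$. If $x=\gamma^{-1}$, conjugate the block $\vv$ so that one of its $3$-cycles fixes $a$, and apply \eqref{e:slide}. So we may assume that the system is $I_3(\uu)$, with $\uu$ of type $(j-1,k)$ in $A_4$.

The unmarked entries of $\uu$ can be given arbitrary values within their $A_4$-classes. To see this, note that a double transposition can be carried through the tuple without changing the other entries, and that $\sigma_1^2$ sends $(\delta,y)$ to $(\delta^y,y^\delta)$ for a $3$-cycle $\delta$ and $y\in V$. Twisting with the marked $3$-cycle gives $y$ any value. We use this to adjust first the unmarked $3$-cycles and then the double transpositions. The marked entry is then determined by the product.

After a conjugation by $S_4$ the marked entry of $\uu$ lies in a prescribed class of $A_4$. The number of $3$-cycles in the other class is then determined modulo $3$, because the product is one. If it is at least three, make three of them into a block $(\delta,\delta,\delta)$. In $I_3(\uu)$ this block can be conjugated to $(\delta^{-1},\delta^{-1},\delta^{-1})$. So we may assume that the number is less than three, and then the class of $\uu$ is determined.

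\textbf{Part 2.} It remains to find, in each type, a marked system equivalent to an odd conjugate of itself. Take $\gamma=(1\,2\,3)$ and the following tuples $\w$:
\[
\begin{array}{ll}
\text{type }(1,3):&((1\,2)(4\,5),\,(2\,4)(3\,5),\,(2\,5)(3\,4)),\\
\text{type }(1,4):&((1\,4)(2\,5),\,(1\,5)(2\,4),\,(2\,4)(3\,5),\,(2\,5)(3\,4)),\\
\text{type }(2,2):&((3\,4\,5),\,(1\,2)(3\,4),\,(2\,3)(4\,5)),\\
\text{type }(3,1):&((3\,4\,5),\,(1\,5\,4),\,(1\,2)(3\,5)).
\end{array}
\]
We claim that $\w\sim\w^{(4\,5)}$. In the first two cases $(4\,5)$ only exchanges adjacent commuting entries. In the last two, $(3\,4\,5)$ is inverted by another entry, so $\w^{(4\,5)}$ is also equivalent to a tuple starting with $(3\,4\,5)$. The remaining pair is a factorisation of a given $5$-cycle with given cycle types. Once the order of the types is fixed, there are five such factorisations, all conjugate under the $5$-cycle, so (H2) proves the claim.

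All other types are obtained by appending blocks $((1\,2)(4\,5),(1\,2)(4\,5))$ and by repeatedly replacing the marked entry $\gamma$ with $(\gamma^{-1},\gamma^{-1})$. Both operations preserve the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} for $n=5$]
In \eqref{e:form} the tuple $\vv$ lies in $V$, so $t_1=t_2$. We get $(x,x,\vv)$, and $\vv$ generates $V$ because $A_5$ is not dihedral. In particular $k\ge5$. The group $A_5$ is transitive on the pairs $(p,x)$ with $p\in S(x)$, so we may take $x=(p\,a)(c\,d)$. Then $xh_0$ has order three, $xh_1$ and $xh_2$ have order five, and $\gen{x,V}=A_5$.

Up to free blocks, the tuple is $(x,x,h_0,h_1,h_2)$ if $k$ is odd, and $(x,x,h_i,h_i,h_l,h_l)$ with $i\ne l$ if $k$ is even. Suppose that $l=0$. By Lemma \ref{l:moves}(3) we can replace $x$ by $xh_ix$, which moves $p$ and has product of order five with both $h_i$ and $h_0$. After a conjugation we may therefore assume that $\{i,l\}=\{1,2\}$. So there is exactly one class for each $k\ge5$.
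\end{proof}

\section{Other monodromy groups}\label{s:all}
\begin{proof}[Proof of Theorem \ref{t:all}]
Let $\w$ be a transitive tuple of $k=n+g-1$ double transpositions with product one. By a theorem of Jordan, a primitive group of degree at least nine that contains a double transposition contains $A_n$; see \cite[Section 3.3]{DM}. So the primitive tuples give one component, by Theorem \ref{t:main}.

Otherwise, by Lemma \ref{l:jordan}, $n=2m$ and we may assume that $\w$ preserves the partition into the pairs $\{2i-1,2i\}$. In Lemma \ref{l:leaf}, if $\vv$ is transitive then $\vv'$ is transitive on the remaining points. Applying the lemma repeatedly and using (H3), we get
\[
\w\sim(\vv_0,y_3,y_3,\dots,y_m,y_m),\qquad y_i=(1,\,2i-1)(2,\,2i).
\]
The tuple $\vv_0$ is made of $\phi=(1\,2)(3\,4)$, $y=(1\,3)(2\,4)$ and $z=(1\,4)(2\,3)$. Their multiplicities have the same parity, and at least two are positive.

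The conjugates of $\phi$ show that the stabiliser of a point fixes only that point and its partner. So the partition is unique, and the number $l$ of entries that move a pair is an invariant. It is even and satisfies $n-2\le l\le k$. The displayed form shows that all these values occur. The intermediate covering is simple of degree $m$ with $l$ branch points, so it has genus $g'=(l-n+2)/2$.

It remains to see that $l$ determines the component. Conjugating by $(3\,4)$ if necessary, assume that $y$ occurs in $\vv_0$. The elements $y$ and $z$ are conjugate in $\gen\w$, since $yy_3$ and $zy_3$ have order three. So (H3) replaces a block $(z,z)$ by $(y,y)$ whenever the other entries of $\vv_0$ still generate the Klein group. In this way the multiplicity of $z$ becomes $0$ or $1$ if $\phi$ occurs, and $2$ if it does not. The resulting tuple depends only on $k$ and $l$.
\end{proof}

\section{Arbitrary ramification and arbitrary base}\label{s:any}
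We follow the scheme of the Conway--Parker argument \cite{FV}, as adapted to a base of positive genus in \cite{GHS,K,KK}. The linear bound comes from Proposition \ref{p:iso} and Theorem \ref{t:main}. We also use Whiston's theorem \cite{W}, which relies on the classification of finite simple groups: a subset of $S_n$ in which no element lies in the group generated by the others has at most $n-1$ elements.

\begin{lemma}\label{l:spare}
A tuple $\vv$ of at least $3n-6$ double transpositions is equivalent to some $(\bb,\vv')$, where $\bb$ is a nonempty block and $\gen{\vv'}=\gen\vv$.
\end{lemma}
\begin{proof}
Move to the back a set of at most $n-1$ entries that generate $\gen\vv$. It suffices to show that any $2n-5$ double transpositions on $n\ge4$ points yield a nonempty block after Hurwitz moves. If $n=4$, or if all orbits have at most two points, they lie in an elementary abelian $2$-group of rank at most $n/2<2n-5$. A linear relation then gives a block. Otherwise apply Proposition \ref{p:iso}. If $m\ge3$, three entries lie in a Klein group, and we get a block in the same way. If $m\le2$, use induction on $n$.
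\end{proof}

\begin{proof}[Proof of Theorem \ref{t:any}]
Let $Y$ have genus $q$, and put $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. A covering is described by a generating tuple
\[
(\alpha_1,\beta_1;\dots;\alpha_q,\beta_q;\,g_1,\dots,g_s,\vv),\qquad \textstyle\prod[\alpha_i,\beta_i]\cdot g_1\cdots g_s\cdot\pi(\vv)=1,
\]
where $\vv$ consists of the $k\ge7n/2$ double transpositions. The components are the orbits under the motions of the branch points in $Y$, up to conjugation. Property (H3) still holds, since a disc with trivial boundary monodromy can be moved along any loop.

An entry $z$ can be carried past a branch point or a handle in such a way that only $z$ is conjugated. Pushing it through a handle gives instead the moves
\begin{equation}\label{e:handle}
(\alpha,\beta;z)\mapsto(\alpha z\alpha^{-1};\alpha,z^{-1}\beta),\qquad
(z;\alpha,\beta)\mapsto(z\alpha,\beta;\beta z\beta^{-1}).
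\end{equation}
These substitutions preserve the boundary word and become trivial when the puncture is filled, so they are induced by motions of that puncture; compare \cite{K}.

\textbf{Part 1.} If $\gen\vv\ne A_n$, take the block of Lemma \ref{l:spare} and conjugate it so that its first entry is not in $\gen\vv$. This enlarges the group, so we may assume that $\gen\vv=A_n$. The same argument shows that
\begin{equation}\label{e:any}
\vv\sim(z,\vv')\ \text{ with }\gen{\vv'}=A_n,\ \text{ for every }z\in\cc,
\end{equation}
whenever $\vv$ generates $A_n$ and has at least $3n-6$ entries.

Hence we can bring an arbitrary double transposition next to any $g_i$ or any handle, apply a Hurwitz move or \eqref{e:handle}, and carry it back. As $\cc$ generates $A_n$, we can make all the $\alpha_i,\beta_i$ trivial and each $g_i$ equal to a fixed representative of its class.

Every even permutation is a product of at most $(n+1)/2$ double transpositions. Indeed, a $3$-cycle is a product of two, and a permutation moving at least four points gains two fixed points when multiplied by a suitable one. Fix a factorisation $(g_1\cdots g_s)^{-1}=z_1\cdots z_\ell$ with $\ell\le(n+1)/2$. Since $k-\ell\ge3n-6$, repeated use of \eqref{e:any} gives the normal form
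\[
(1,1;\dots;1,1;\,g_1,\dots,g_s,z_1,\dots,z_\ell,\w),
\]
with $\w$ in the Nielsen class of $(A_n,\cc^{k-\ell})$. Every such $\w$ gives a covering of type $C$. By Theorem \ref{t:main} there is exactly one component if $n\ne6,7$. If $n\in\{6,7\}$, the component is determined by the lifting invariant of $\w$, and all three values occur.

\textbf{Part 2.} Let $n\in\{6,7\}$. Choose lifts of the $g_i$, taking equal lifts for equal entries, and carry them along in all moves. The element
\[
\lambda=\textstyle\prod[\hat\alpha_i,\hat\beta_i]\cdot\hat g_1\cdots\hat g_s\cdot\pi(\hat\vv)\in Z
\]
is then unchanged.

Suppose that some $g_i$ has order three. By Lemma \ref{l:cover} it commutes with an element $c$ such that $\hat g_i^{\,c}\ne\hat g_i$. Conjugate $g_i$ by $c$ as in Part 1, and return to the normal form. The lifting invariant of $\w$ has been multiplied by a fixed generator of $Z$. So there is only one component.

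Suppose that no $g_i$ has order three. Then each $g_i$ has order prime to three, or has cycle type $(3,2,2)$ and a centraliser of order $12$ in $A_7$. In both cases the homomorphism $c\mapsto[\hat g_i,\hat c]$ from the centraliser of $g_i$ to $Z$ is trivial. So the conjugacy class of $\hat g_i$ maps bijectively onto that of $g_i$, and $\lambda$ depends only on the covering. It is constant on components and separates the three normal forms.
\end{proof}

\section{Open problems}\label{s:open}
Theorems \ref{t:main} and \ref{t:mixed} cover the whole range allowed by the Riemann--Hurwitz formula. The bound of Theorem \ref{t:any} is not claimed to be optimal, and the first case below it that we have not settled is that of one special fibre.

\begin{que}
Let $n\ge8$ and $\tau\in A_n$. Are any two factorisations of $\tau$ into $k$ double transpositions equivalent, provided that both generate $A_n$?
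\end{que}

Proposition \ref{p:iso} uses the small supports of the elements of $E$, but a similar statement may hold for other classes.

\begin{que}
Fix the lengths of the nontrivial cycles of an even permutation. For all large $n$, does the lifting invariant classify the components of the corresponding Hurwitz spaces of $A_n$ in every genus?
\end{que}

\end{document}
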